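# Estimating long memory at the Gaussian rate through an unknown nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-memory Gaussian sequence is observed through an unknown function $G$ with $2+\eta$ moments. When the Hermite rank of $G$ is at least two, wavelet estimators of the memory parameter converge slowly and typically have non-Gaussian limits. We show that this loss is avoidable. One explicit estimator, which uses neither $G$ nor its rank, attains the Gaussian rate $N^{-\beta/(2\beta+1)}$, and this rate is minimax. The procedure also recovers the rank and gives normal confidence intervals. For Hermite processes of any unknown order it is $\sqrt N$-consistent and asymptotically normal, and we prove that this rate is optimal too.

## 1. Introduction

Let $X$ be a stationary Gaussian sequence with covariance $r(k)\sim ck^{-a}$, where $a=1-2d\in(0,1)$. Let $Y_t=G(X_t)$, where $G$ has Hermite rank $q$. If $b=qa<1$, then $Y$ has long memory with Hurst index $H=1-b/2$, and its partial sums converge to a Hermite process of order $q$ [DM, T79]. Clausel, Roueff and Taqqu [CRT] set the aim of "developing efficient estimators of the memory parameter of such non-linear time series".

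### Previous results

*Gaussian and linear data.* If the short-range part has smoothness $\beta$, the optimal rate for $H$ from $N$ observations is $N^{-\beta/(2\beta+1)}$ [GRS]. Fourier and wavelet estimators attain it and have a normal limit theory [R, MRT].

*Nonlinear data.* The local Whittle estimator remains consistent [DGH], but even the parametric Whittle estimator can lose its rate and its normality [GT]. For a Hermite polynomial of degree $q\ge2$, the wavelet estimator at scale $L$ has fluctuations of order $(L/N)^a$ and a Rosenblatt limit [CRTT14]. Other functions $G$ give other limits [CRTT13].

The paper [CRT] extends the Rosenblatt limit to functions with rapidly decaying Hermite coefficients, provided $N/L\ll L^{\nu_c}$ for an exponent $\nu_c$ depending on $G$ and $d$. It derives a test that requires $G$ to be known. The bias bound there is $L^{-\zeta}$ with $\zeta<1-b$. For $q\geq2$, these results therefore never give a rate better than $N^{-0.172}$. There is a test for rank one [BMG], but the unknown rank is a recognised obstacle to inference [BT].

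*Hermite processes.* For $q\geq2$, quadratic variations have rate $N^{-a}$, up to a logarithm, and a Rosenblatt limit [TV, CTV]. See [BaT] for wavelets and [A] for a recent extension. For $q=2$ and $H<2/3$, Tudor and Viens [TV] obtain a normal limit by subtracting an observable term. For general $q$, Ayache and Tudor [AT] obtain one by keeping only $N^{o(1)}$ increments; see also [LT, ALT]. We know of no $\sqrt N$-consistent estimator for general $(q,H)$, and of no lower bound for $q\ge2$.

### What is new

We determine the optimal rate in both problems, and attain it without knowing $G$ or $q$ (Theorems 1 and 2). For example, if $X$ is an ARFIMA process, we obtain the rate $N^{-2/5}$ for every $G$ with $2+\eta$ moments and $qa<1$.

The upper bounds come from a reduction principle that needs no relation between $L$ and $N/L$ (Theorem 3). At scale $2^jL$, all slow fluctuations of a quadratic statistic lie in the span of the sequences $j\mapsto2^{-jpa}$, $p=0,1,2,\dots$. So does the bias caused by higher Hermite terms. What remains is Gaussian noise of size $(L/N)^{1/2}$, whose limit law depends only on $(q,H)$. A finite filter in $j$ removes the span.

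The filter is a Richardson extrapolation with random coefficients. There are two precedents for such a cancellation. Hosking [Ho] showed that differences of sample autocovariances of linear processes are asymptotically normal. In [CRTT14] it is remarked that the leading Rosenblatt constant vanishes for certain weights depending on the unknown $d$.

## 2. Models and results

Fix $q\geq1$ and a compact interval $I\subset(0,1)$ with nonempty interior. Throughout, $b=qa\in I$ and $H=1-b/2$. We write $\mathrm{He}_m$ for the Hermite polynomials, colons for Wick products, and $\langle k\rangle=1+|k|$.

**Model S (subordination).** Fix $\beta,\eta\in(0,2]$ and $B\ge1$. The sequence $X$ is centred, stationary and Gaussian with variance one. For some $c\in[1/B,B]$,
$$|r(k)-ck^{-a}|\le Bk^{-a-\beta},\qquad |r(k+1)-r(k)|\le Bk^{-a-1}\qquad(k\ge1).\tag{1}$$
We observe $Y_t=G(X_t,\varepsilon_t)$ for $1\le t\le N$. The optional noise $(\varepsilon_t)$ is i.i.d. and independent of $X$. With $g_m=E[Y_0\mathrm{He}_m(X_0)]$, we assume
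$$\|Y_0\|_{2+\eta}\le B,\qquad g_1=\dots=g_{q-1}=0,\qquad |g_q|\ge1/B .$$
Call this class of models $\mathcal S$.

When $\beta\ge1$, the first bound in (1) implies the second, up to the constant. Fractional Gaussian noise and ARFIMA processes satisfy (1) with $\beta=2$. Condition (1) is the covariance counterpart of the spectral condition in [GRS, CRT]; for a given $\beta$, neither implies the other.

**Model H (Hermite process).** Let $\xi$ be the generalised Gaussian field with covariance $|x-y|^{-a}$, and let $Z_t=\int_0^t:\!\xi(x)^q\!:dx$. We observe $Y_t=\sigma(Z_t-Z_{t-1})$ for $1\le t\le N$, with $\sigma>0$ unknown. By self-similarity this covers any equally spaced grid. The standard Hermite process is $\sigma_HZ$, where $\sigma_H^2=H(2H-1)/q!$.

### The estimator

Choose an integer block length $L$, with $L=1$ in Model H. Put $n=\lfloor N/L\rfloor$ and $U_k=Y_{kL+1}+\dots+Y_{(k+1)L}$. Let $\bar U$ be the mean of $U_0,\dots,U_{n-1}$, and let $\tilde U_k=U_k-\bar U$. For $\ell=2^j$, $j\ge0$, define
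$$Q_j=\frac1{n\ell^2}\sum_{k=0}^{n-3\ell}\Big(\sum_{i=0}^{\ell-1}\tilde U_{k+i}\Big)\Big(\sum_{i=2\ell}^{3\ell-1}\tilde U_{k+i}\Big),\qquad M=\frac1n\sum_{k=0}^{n-7}\tilde U_k\tilde U_{k+2}\tilde U_{k+4}\tilde U_{k+6}.$$
Thus $Q_j$ is a scalogram in which each square is replaced by a product of two separated blocks.

*Step 1: pilot estimate.* Let $\tilde b=\log_2(Q_0/Q_1)$ if this is defined and lies in $(0,1)$. Otherwise let $\tilde b=1/2$.

*Step 2: rank.* Put $w(s)=\int_0^1\int_2^3(y-x)^{-s}\,dy\,dx$ and $x_{ij}=|x_i-x_j|$. Define
$$\kappa_q(b)=\frac1{w(b)^2}\int\sum_{i+j+k=q}\binom q{i,j,k}^2(x_{12}x_{34})^{-ib/q}(x_{13}x_{24})^{-jb/q}(x_{14}x_{23})^{-kb/q}\,dx,$$
where the integral is over $[0,1]\times[2,3]\times[4,5]\times[6,7]$. Let $\hat q$ be the smallest minimiser of $|M/Q_0^2-\kappa_{q'}(\tilde b)|$ over $q'\ge1$, with $\hat q=1$ if $Q_0=0$.

*Step 3: filter.* In Model S, fix a $C^1$ function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,\beta]$ and $0$ on $[\beta+1,\infty)$. In Model H, take $\chi=1_{(-\infty,0]}$. With $\theta_p=2^{-pb/q}$, define the polynomial
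$$\Pi_{q,b}(z)=(z-\theta_q)\prod_{p\ge0,\ p\ne q}\Big(1-\chi\big((p-q)b/q\big)\frac{z-\theta_q}{\theta_p-\theta_q}\Big)=\sum_j\pi_j(q,b)z^j .$$
Locally in $b$ it has bounded degree and $C^1$ coefficients. Let $\hat b$ be the zero of
$$\Psi(b')=\sum_j\pi_j(\hat q,b')\,Q_j$$
in $[\tilde b/2,(1+\tilde b)/2]$ nearest to $\tilde b$. Take the smaller one in a tie, and $\tilde b$ if there is none. Set $\hat H=1-\hat b/2$.

For the Rosenblatt process, with $u=2^{\hat H-1}$, the equation reads
$$Q_3-(1+u+u^2)(Q_2-uQ_1)-u^3Q_0=0 .$$

The asymptotic variance is defined through the Hermite process:
$$\Phi_k=\sum_j\pi_j(q,b)\,4^{-j}(Z_{k+2^j}-Z_k)(Z_{k+3\cdot2^j}-Z_{k+2\cdot2^j}),\qquad v_q(b)=\frac{\sum_{k\in\mathbb Z}E[\Phi_0\Phi_k]}{\big(2\,q!\,w(b)\,2^{-b}\log2\big)^2}.$$
We shall see that $v_q$ is finite, continuous and positive.

### Results

**Theorem 1.** *In Model S, let $L\to\infty$ and $N/L\to\infty$. Uniformly over $\mathcal S$:*

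(a) *$P(\hat q=q)\to1$.*

(b) *$\hat H-H=O_P\big((L/N)^{1/2}+L^{-\beta}\big)$. For $L\asymp N^{1/(2\beta+1)}$ this is $O_P(N^{-\beta/(2\beta+1)})$.*

(c) *If $N/L^{2\beta+1}\to0$, then $\sqrt{n/v_{\hat q}(\hat b)}\,(\hat H-H)\Rightarrow\mathcal N(0,1)$.*

*The rate in (b) is optimal:*

(d) *Let $B$ be large enough in terms of $q,I,\beta$. There is $c_0>0$ such that, for all large $N$ and every estimator $\check H$,*
$$\sup_{\mathcal S}P\big(|\check H-H|\ge c_0N^{-\beta/(2\beta+1)}\big)\ge1/3 .$$
*This remains true when $G$ and the noise law are any fixed, known, admissible choice.*

The latent parameter $d$ is estimated at the same rate by $(1-\hat b/\hat q)/2$.

**Theorem 2.** *In Model H the following hold.*

(a) *Uniformly in $b\in I$ and $\sigma>0$, we have $P(\hat q=q)\to1$ and*
$$\sqrt{N/v_{\hat q}(\hat b)}\,(\hat H-H)\Rightarrow\mathcal N(0,1).$$

(b) *The law $P^N_H$ of $(\sigma_HZ_t)_{t=1}^N$ satisfies*
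$$d_{TV}(P_H^N,P_{H'}^N)\le C\sqrt N\,|H-H'|$$
*when $2-2H$ and $2-2H'$ lie in $I$, with $C=C(q,I)$. Hence the minimax rate is $N^{-1/2}$, whether or not $q$ is known.*

**Conventions.** To prove uniformity it suffices to treat an arbitrary sequence of models indexed by $N$. Passing to a subsequence, we assume $b\to b_*$, and we put $a_*=b_*/q$. Constants $C$ depend only on the class and on fixed indices. Put $\varsigma=L(g_q/q!)(cL^{-a})^{q/2}$ in Model S, and $\varsigma=\sigma$ in Model H.

**Theorem 3 (reduction at all scales).** *In Model S, let $L,n\to\infty$. There are a fixed integer $m_0>q$ and random variables $A_p,\Gamma_j$ such that, for each fixed $j$,*
$$\varsigma^{-2}Q_j=\sum_{0\le p<m_0}A_p2^{-jpa}+n^{-1/2}\Gamma_j+o_P(n^{-1/2})+O_P(L^{-\beta}).\tag{2}$$
*The $A_p$ do not depend on $j$, and*
$$A_p=o_P(1)\ \ (p<q),\qquad A_q=q!\,w(b)+o_P(1),\qquad A_p=O_P(L^{-(p-q)a})\ \ (p>q).$$
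*The $\Gamma_j$ converge jointly to a centred Gaussian family whose law depends only on $(q,b_*)$.*

*In Model H the same holds, with the same Gaussian limit. There $m_0=q+1$, $A_q=q!\,w(b)$, and the term $O_P(L^{-\beta})$ is absent.*

### Tools

We use the product and diagram formulas, basic Malliavin calculus [NP], and three known results.

* **Hypercontractivity.** On the $m$th chaos, $\|F\|_p\le(p-1)^{m/2}\|F\|_2$ for $p\ge2$. By duality, the projection $J_m$ on that chaos satisfies $\|J_mF\|_2\le(\varrho-1)^{-m/2}\|F\|_\varrho$ for $1<\varrho\le2$.
* **Fourth moment theorem** (Nualart–Peccati, Peccati–Tudor; [NP, Theorems 5.2.7 and 6.2.3]). Let $f_n$ be symmetric kernels of order $m\geq2$ with convergent norms, and suppose $\|f_n\otimes_ef_n\|\to0$ for $1\le e<m$. Then $I_m(f_n)$ is asymptotically normal. Finitely many such sequences of distinct orders converge jointly to independent normal variables.
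* **Finner's inequality** [F]. On a product of probability spaces, if each coordinate enters at most $q$ of the functions $f_i$, then $\int\prod_i|f_i|\le\prod_i\|f_i\|_q$.

## 3. Wick forms of mass zero

In Model S put $\xi(x)=(cL^{-a})^{-1/2}X_{\lceil Lx\rceil}$. In both models, the covariance kernel $K$ of $\xi$ is invariant under integer shifts and tends to $|x-y|^{-a_*}$ off the diagonal. Fix $D\ge2$. Then
$$|K(x,y)|\le C|x-y|^{-a},\tag{3}$$
$$|K(x,y)-K(x',y)|\le C|x-y|^{-a-1}\quad\text{if }|x-x'|\le D,\ |x-y|\ge2D.\tag{4}$$
In Model S, (3) follows from $\langle\lceil Lx\rceil-\lceil Ly\rceil\rangle\ge L|x-y|$. For (4), sum at most $LD+1$ increments of $r$, each at a lag of at least $L|x-y|/4$.

For a finite signed measure $\mu$ on $[0,D]^m$, with total variation $\|\mu\|$, put
$$W_k(\mu)=\int:\!\xi(k+x_1)\cdots\xi(k+x_m)\!:\mu(dx),\qquad \bar W(\mu)=\frac1n\sum_{k=0}^{n-1}W_k(\mu).$$
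For $m=0$ these equal the mass of $\mu$. The measure may depend on $N$.

Call $\mu$ *neutral* if its total mass is zero. Call it *regular* if it is a sum of terms of the following kind, one for each partition of $\{1,\dots,m\}$ into groups of size at most $q$:

* the term is carried by the diagonal on which coordinates in the same group are equal;
* it has a Lebesgue density on that diagonal, which is bounded by $C$ and converges a.e. as $N\to\infty$.

Symmetrisation preserves both properties and does not change $W_k$.

Since $qa\le\max I<1$,
$$\big\||k+x-y|^{-a}\big\|_{L^q([0,D]^2)}\le C\langle k\rangle^{-a}.\tag{5}$$
In a diagram joining regular measures, each integration variable enters at most $q$ factors. By Finner's inequality, the integral is therefore bounded by the product of the bounds (5) over the edges.

In Model H we use only regular measures, and define $W_k$ by mollifying $\xi$. The mollified covariances and cross-covariances satisfy (3) uniformly. Dominated convergence then gives convergence in $L^2$ and justifies the usual product and contraction formulas. In spectral form,
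$$W_0(\mu)=I_m\Big(\hat\mu(\lambda)\prod_{i=1}^ms_a|\lambda_i|^{(a-1)/2}\Big),\tag{6}$$
where $\hat\mu(\lambda)=\int e^{i\lambda\cdot x}\mu(dx)$ and $s_a^{-2}=2\Gamma(a)\cos(\pi a/2)$.

**Lemma 4.** *Let $m\ge1$.*

(a) *If $\mu$ is regular, then $\|W_0(\mu)\|_2\le C$ and $\bar W(\mu)\to0$ in $L^2$.*

(b) *If $\mu$ is neutral, then $\sqrt n\,\|\bar W(\mu)\|_2\le C(\|W_0(\mu)\|_2+\|\mu\|)$.*

(c) *If $\mu$ is regular and neutral and $m\ge2$, then $\sqrt n\,\bar W(\mu)\Rightarrow\mathcal N(0,s^2)$. Here $s^2=\lim\sum_kE[W_0W_k]$, and it equals the same series computed for the limiting measure and kernel.*

*Proof.* Take $\mu$ symmetric. Then
$$E[W_0W_k]=m!\iint\prod_iK(x_i,k+y_i)\,\mu(dx)\mu(dy).$$
For regular $\mu$ this is $O(\langle k\rangle^{-ma})$ by (5), which gives (a).

If $\mu$ is neutral, we may subtract from the integrand its value at $x=0$. By (3) and (4),
$$|E[W_0W_k]|\le C\|\mu\|^2|k|^{-1-ma}\qquad(|k|\ge3D).\tag{7}$$
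This is summable. Cauchy–Schwarz for $|k|<3D$ now gives (b).

In (c), each covariance converges by dominated convergence, because $|K(x,y)|\le C|x-y|^{-\max I/q}$ on bounded sets. By (7), the variance of $\sqrt n\,\bar W$ converges to $s^2$.

It remains to bound contractions. Write $\sqrt n\,\bar W=I_m(f)$ and let $1\le e<m$. Then
$$\|f\otimes_ef\|^2=n^{-2}\sum_{0\le k_1,\dots,k_4<n}T(k_1,k_2,k_3,k_4).$$
Here $T$ is a diagram integral against $\mu^{\otimes4}$, with vertex $i$ shifted by $k_i$. There are $e$ edges on each of the sides $12$ and $34$, and $m-e$ edges on each of $23$ and $41$.

No edge joins vertices $1$ and $3$. Given the variables at vertices $2$ and $4$, the integrand is thus a function of the variables at $1$ times a function of those at $3$. For $i=1,3$, put $\delta_i=\min(|k_i-k_2|,|k_i-k_4|)$. If $\delta_i\ge3D$, subtract from the factor at vertex $i$ its value at $0$. By (4), this gains a factor $C/\delta_i$ over the pointwise bound given by (3). Then (5) yields
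$$|T|\le C\prod_{i=1,3}\langle\delta_i\rangle^{-1}\langle k_i-k_2\rangle^{-a}\langle k_i-k_4\rangle^{-a}.$$
One of the two distances from $k_i$ equals $\delta_i$, and the other is at least $|k_2-k_4|/2$. The sum of the $i$th factor over $k_i$ is therefore at most $C\langle k_2-k_4\rangle^{-a}$. Hence
$$\|f\otimes_ef\|^2\le Cn^{-2}\sum_{k_2,k_4}\langle k_2-k_4\rangle^{-2a}\to0,$$
and the fourth moment theorem applies. ∎

## 4. Removing the Hermite tail

This section concerns Model S. We consider sequences $F_t=F(X_t,\varepsilon_t)$ with $\|F_0\|_{2+\eta}\le C$. We say that $F$ has *rank at least $m$* if $E[F_0\mathrm{He}_l(X_0)]=0$ for $0\le l<m$. The next lemma is a variant of the moment inequalities of Taqqu [T77] and Soulier [S].

**Lemma 5.** *There is a constant $D_0$ with the following property. Let $2\le e\le8$, and let $t_1,\dots,t_e$ be integers, each having at most one of the others within distance $D_0$. Put $\Delta_i=\min_{l\ne i}\langle t_i-t_l\rangle$. If $F^i$ has rank at least $m_i$, then*
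$$\Big|E\prod_iF^i_{t_i}\Big|\le C\prod_i\Delta_i^{-m_ia/2}.$$

*Proof.* The triangle inequality in $L^2$ gives $1-|r(jk)|\le j^2(1-|r(k)|)$. Taking $j$ to be a large constant shows that $\sup_{k\ne0}|r(k)|\le1-1/C$.

Group points within distance $D_0$ into clusters $v$, which are singletons or pairs. Conditioning on $X$ turns the expectation into $E\prod_v\Theta_v$. Here $\Theta_v$ is a function of $(X_{t_i})_{i\in v}$, and $\|\Theta_v\|_\varrho\le C$ for $\varrho=1+\eta/2$.

Let $\epsilon_{vv'}$ be the largest correlation between the linear spans of two clusters. By the first paragraph, $\epsilon_{vv'}\le C\operatorname{dist}(v,v')^{-a}$. Put $\epsilon_v=\sum_{v'\ne v}\epsilon_{vv'}$.

Suppose first that $\Theta_v$ lies in the chaos of order $n_v$. The diagram formula, with Cauchy–Schwarz applied to each contraction, gives
$$\Big|E\prod_v\Theta_v\Big|\le\prod_v\|\Theta_v\|_2\sum_\nu\prod_v\Big(n_v!\prod_{v'\ne v}\frac{\epsilon_{vv'}^{\nu_{vv'}}}{\nu_{vv'}!}\Big)^{1/2}.$$
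The sum is over symmetric arrays of edge counts with zero diagonal and row sums $n_v$. Each bracket is at most $\epsilon_v^{n_v}$ by the multinomial theorem, and there are at most $\prod_v7^{n_v}$ arrays.

For polynomial $\Theta_v$, expand in chaoses and use hypercontractivity:
$$\Big|E\prod_v\Theta_v\Big|\le\prod_v\Big(\|\Theta_v\|_\varrho\sum_{l:\,J_l\Theta_v\ne0}\Big(\frac{49\epsilon_v}{\varrho-1}\Big)^{l/2}\Big).\tag{8}$$
Choose $D_0$ so that $49\epsilon_v\le(\varrho-1)/4$.

Polynomials are dense in $L^8$, so $E\prod_v|\Theta_v|\le2^8\prod_v\|\Theta_v\|_\varrho$ for bounded functions. By monotone convergence this holds for all functions. It gives the integrability used above, and it extends (8) to $L^\varrho$ by continuity.

For a singleton $\{i\}$, the series in (8) has only terms with $l\geq m_i$, and $\epsilon_v\le C\Delta_i^{-a}$. For a point in a pair, $\Delta_i\le D_0+1$. The lemma follows. ∎

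Fix $m_0$ such that $m_0a\ge12$ throughout the class. For $\ell=2^j$, let $\mathcal Q_j(F,F')$ be $L^b$ times the average of $F_sF'_t$ over
$$0\le k<n,\qquad 0<s-kL\le\ell L,\qquad 2\ell L<t-kL\le3\ell L .$$

**Lemma 6.** *If one of $F,F'$ has rank at least $m_0$ and the other has rank at least $q$, then for large $L$*
$$E\,\mathcal Q_j(F,F')^2\le C(n^{-1}L^{b-1}+L^{-4}).$$

*Proof.* By time reversal, assume that $F$ has rank at least $m_0$. The second moment is $L^{2b}$ times an average of $E[F_sF'_tF_{s'}F'_{t'}]$, where $t-s>L$ and $t'-s'>L$. For $L>2D_0$, Lemma 5 bounds each term by
$$C(\Delta_s\Delta_{s'})^{-6}(\Delta_t\Delta_{t'})^{-b/2}.$$
The terms with $\max(\Delta_s,\Delta_{s'})>L/2$ contribute $O(L^{2b-6})$.

For the other terms, say $s\le s'$. Both $t$ and $t'$ exceed $s+L$, so $s'-s<L/2$ and $t,t'>s'+L/2$. It follows that
$$|k-k'|\le C,\qquad\Delta_s=\Delta_{s'}=\langle s-s'\rangle,\qquad\Delta_t,\Delta_{t'}\ge\langle t-t'\rangle/C .$$
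Averaging over $(k,k')$, $(s,s')$ and $(t,t')$ gives factors $C/n$, $C/L$ and $CL^{-b}$ respectively. ∎

## 5. Proof of Theorem 3

The estimator is invariant under affine changes of the data. In Sections 5 and 6 we therefore replace $Y$ by $(Y-EY)/\varsigma$ when forming $U_k$, $Q_j$ and $M$.

In Model S, $|\operatorname{Cov}(Y_0,Y_k)|\le C\langle k\rangle^{-b}$. So in both models $\|U_k\|_2\le C$ and $\|\bar U\|_2\le Cn^{-b/2}$. Expanding the centring and restoring boundedly many end terms gives
$$Q_j=Q_j^\circ-\bar U^2+O_P(1/n),\qquad Q_j^\circ=\frac1{n\ell^2}\sum_{k=0}^{n-1}\Big(\sum_{i=0}^{\ell-1}U_{k+i}\Big)\Big(\sum_{i=2\ell}^{3\ell-1}U_{k+i}\Big).$$

By Lemma 6 and bilinearity, we may replace $Y-EY$ in $Q_j^\circ$ by $\sum_{q\le m<m_0}(g_m/m!)\mathrm{He}_m(X)$. The error is $o_P(n^{-1/2})+O_P(L^{-2})$. After this replacement, $U_k$ becomes
$$\sum_{q\le m<m_0}\gamma_m\int_k^{k+1}:\!\xi(x)^m\!:dx,\qquad \gamma_m=\frac{g_m\,q!}{g_q\,m!}(cL^{-a})^{(m-q)/2}.$$
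In Model H only the term with $\gamma_q=1$ is present.

Let $\omega_j$ be the uniform probability measure on $[0,\ell]\times[2\ell,3\ell]$. On its support, $|x-y|\ge1$. By (1) and the midpoint rule, whose error is $O(L^{-2})$,
$$\rho_{p,j}:=\int K^p\,d\omega_j=w(pa)2^{-jpa}+O(L^{-\beta}).\tag{9}$$
In Model H there is no error term.

Let $\mu_j^{m,m',p}$ be the image of $K^p\omega_j$ under the map that repeats $x$ exactly $m-p$ times and $y$ exactly $m'-p$ times. Its mass is $\rho_{p,j}$. By the product formula, the truncated $Q_j^\circ$ equals
$$\sum_{m,m'}\sum_{p\le m\wedge m'}\alpha_{m,m',p}\,\bar W(\mu_j^{m,m',p}),\qquad\alpha_{m,m',p}=\gamma_m\gamma_{m'}\,p!\binom mp\binom{m'}p.$$

Let $\Lambda_s$ be Lebesgue measure on $[0,1]^s$, with $\bar W(\Lambda_0)=1$. The key step is to write
$$\mu_j^{m,m',p}=\rho_{p,j}\,\Lambda_{m+m'-2p}+\nu_j^{m,m',p}.\tag{10}$$
The measure $\nu_j^{m,m',p}$ is neutral, and the first term depends on $j$ only through $\rho_{p,j}$. Define
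$$A_p=w(pa)\sum_{m,m'\ge p\vee q}\alpha_{m,m',p}\,\bar W(\Lambda_{m+m'-2p})-1_{\{p=0\}}\bar U^2,$$
$$\Gamma_j=\sqrt n\sum_{p<q}\alpha_{q,q,p}\,\bar W(\nu_j^{q,q,p}).$$

The claims about $A_p$ follow from Lemma 4(a) and $\gamma_m=O(L^{-(m-q)a/2})$. For $p<q$, the measure $\nu_j^{q,q,p}$ is regular and neutral, of order $2(q-p)\geq2$. It has the same limit in both models. Lemma 4(c), joint convergence across chaoses and the Cramér–Wold device give the claim about $\Gamma_j$. Also $\nu_j^{q,q,q}=0$.

It remains to show that the neutral terms with $(m,m')\ne(q,q)$ are $o_P(n^{-1/2})$. Put
$$\tau_m^2=L^{b-1}\sum_{u=1}^Lu^{-ma},\qquad\text{so that }\ \tau_q\le C\ \text{ and }\ \tau_m\to0\text{ for }m>q.\tag{11}$$
We have $\|\gamma_m\int_0^1:\!\xi^m\!:\|_2\le C\tau_m$. The variable $\alpha_{m,m',p}W_0(\mu_j^{m,m',p})$ is a chaos projection of the product of two averages of such integrals. By hypercontractivity, its $L^2$ norm is at most $C\tau_m\tau_{m'}$.

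Both $\|W_0(\Lambda_s)\|_2$ and $\|\nu_j^{m,m',p}\|$ are bounded. Lemma 4(b) therefore gives
$$\sqrt n\,\big\|\alpha_{m,m',p}\bar W(\nu_j^{m,m',p})\big\|_2\le C(\tau_m\tau_{m'}+|\gamma_m\gamma_{m'}|)\to0 .$$
Together with (9) and (10), this proves (2). ∎

## 6. Proof of Theorem 1(a)–(c) and Theorem 2(a)

By Theorem 3,
$$Q_j\to q!\,w(b_*)2^{-jb_*}\quad\text{and}\quad\tilde b\to b_*\quad\text{in probability.}\tag{12}$$

### The rank

We first show that $M\to q!^2w(b_*)^2\kappa_q(b_*)$ in probability.

In Model S, let $U_k^F$ be the sum of $F$ over block $k$, divided by $\varsigma$. Let $F^i$ have rank at least $m_i$. For $S\subset\{0,1,2,3\}$, Lemma 5 gives
$$\Big\|\prod_{i\in S}U^{F^i}_{k+2i}\Big\|_2\le C\prod_{i\in S}\tau_{m_i}.$$
Indeed, the square involves two points in each block, and these two are each other's nearest neighbours.

By this bound, (11) and $\bar U\to0$, we may drop the centring in $M$ and replace $Y-EY$ by its $q$th Hermite term, at a cost of $o_P(1)$. In Model H all moments are bounded, so the centring can be dropped there too.

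By the product formula, $\prod_{i=0}^3\int_{k+2i}^{k+2i+1}:\!\xi^q\!:$ equals its mean plus finitely many forms $W_k(\mu)$ of positive order. Each $\mu$ is regular, because $K$ is bounded between separated blocks. Their averages vanish by Lemma 4(a).

A diagram on four vertices of degree $q$ has the same number of edges on complementary pairs of vertices. If these numbers are $i,j,k$, then $i+j+k=q$, and there are $q!^4/(i!j!k!)^2$ such diagrams. So the mean converges to $q!^2w(b_*)^2\kappa_q(b_*)$, as claimed.

Next we show that $\kappa_q(b)$ increases strictly to infinity with $q$. Its integrand has the form
$$F_q(y)=\sum_{\nu\in\mathbb Z_+^3,\ |\nu|=q}\binom q\nu^2e^{y\cdot\nu/q},$$
where $y\in\mathbb R^3$ is bounded and does not depend on $q$. Say $y_1$ is its largest coordinate. The map $\nu\mapsto\nu'=\nu+(1,0,0)$ satisfies
$$\binom{q+1}{\nu'}\ge\binom q\nu,\qquad\frac{y\cdot\nu'}{q+1}\ge\frac{y\cdot\nu}q .$$
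It is injective and not onto, so $F_{q+1}>F_q$. Moreover $F_q\ge3^qe^{\min_iy_i}$.

By monotonicity, $\hat q=q$ whenever $M/Q_0^2$ is closer to $\kappa_q(\tilde b)$ than to the adjacent values $\kappa_{q\pm1}(\tilde b)$. These functions are continuous, $\tilde b\to b_*$, and $M/Q_0^2\to\kappa_q(b_*)$. Hence $P(\hat q=q)\to1$.

### The variance

The polynomial $\Pi_{q,b}$ vanishes at $\theta_0,\dots,\theta_q$. For the Hermite process this gives $\sum_j\pi_j\rho_{p,j}=0$ for $p\le q$, and so
$$\Phi_k=\sum_{p<q}\alpha_{q,q,p}\,W_k\Big(\sum_j\pi_j\nu_j^{q,q,p}\Big).$$
Lemma 4(c), applied along arbitrary sequences $b\to b_*$, shows that $v_q$ is finite and continuous. In both models, the limiting variance of $\sum_j\pi_j\Gamma_j$ is the numerator of $v_q(b_*)$.

By orthogonality of chaoses, it suffices to prove positivity for the second chaos. That component of $\Phi_k$ is $q\,q!\,W_k(\mu)$, where $\mu=(y-x)^{-(q-1)a}\sum_j\pi_j\omega_j$. Let $\mu_s$ be the symmetrisation of $\mu$. By (6),
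$$n\|\bar W(\mu)\|_2^2=\frac{2s_a^4}n\iint\Big|\sum_{k=0}^{n-1}e^{ik(\lambda+\lambda')}\Big|^2|\hat\mu_s(\lambda,\lambda')|^2|\lambda\lambda'|^{a-1}\,d\lambda\,d\lambda'.$$
Substitute $\lambda'=-\lambda+u/n$ and apply Fatou's lemma. For fixed $b$, the limit is at least
$$4\pi s_a^4\int|\hat\mu_s(\lambda,-\lambda)|^2|\lambda|^{2a-2}\,d\lambda .$$
The function $\hat\mu_s(\lambda,-\lambda)$ is the cosine transform of the image of $\mu$ under $(x,y)\mapsto y-x$, a measure on $(0,\infty)$. This measure is nonzero: if $J=\deg\Pi_{q,b}$, only the term $j=J$ charges $(3\cdot2^{J-1},3\cdot2^J)$. Hence $v_q(b)>0$.

### The estimating equation

We work on the event $\hat q=q$. By (12), $\Psi$ converges in probability, in $C^1$ near $b_*$, to
$$b'\mapsto q!\,w(b_*)\,\Pi_{q,b'}(2^{-b_*}).$$
The product over $p\neq q$ in the definition of $\Pi$ equals $1$ at $z=\theta_q$. So the limit has a simple zero at $b_*$, with derivative $q!\,w(b_*)2^{-b_*}\log2$.

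With probability tending to one, $\Psi$ thus has exactly one zero in a fixed small neighbourhood of $b_*$, and this zero tends to $b_*$. Since $\tilde b\to b_*$, this zero is $\hat b$. By the mean value theorem,
$$\hat H-H=\frac{\Psi(b)}{2\,q!\,w(b_*)2^{-b_*}\log2+o_P(1)}.$$

Theorem 3 gives
$$\Psi(b)=\sum_pA_p\Pi_{q,b}(\theta_p)+n^{-1/2}\sum_j\pi_j\Gamma_j+o_P(n^{-1/2})+O_P(L^{-\beta}).$$
In Model S, $\Pi_{q,b}(\theta_p)=0$ when $(p-q)a\le\beta$, and $A_p=O_P(L^{-\beta})$ otherwise. In Model H, the first sum vanishes and the last term is absent. The rate follows. Since $v_q$ is continuous and positive, so do the studentised limits. ∎

## 7. Lower bounds

We use the two-point method. If two models are within total variation distance $1/3$, then under one of them any estimator errs by at least half the difference of their indices, with probability at least $1/3$.

### Proof of Theorem 1(d)

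As in [GRS], we change the exponent only at low frequencies. We must also preserve the variance and condition (1).

**Construction.** Fix $a$ with $qa$ interior to $I$. Put $L=N^{1/(2\beta+1)}$ and $\delta=\epsilon L^{-\beta}$, where $0<\epsilon\le1$. Define probability measures on $(0,1]$ by
$$\nu_0(du)=au^{a-1}du,\qquad \nu_1=\min(1,Lu)^\delta\,\nu_0+m\,\mathrm{Dirac}_{1/L},\qquad m=\frac{\delta L^{-a}}{a+\delta}.$$
Then $r_i(k)=\int e^{-|k|u}\nu_i(du)$ are correlation functions.

**Condition (1).** Note that $L^\delta\le e^{1/\beta}$, and that $x^\delta-1\le(\delta/\beta)x^{\delta+\beta}$ for $x\ge1$. Hence, for all $u>0$,
$$0\le(Lu)^\delta-1_{\{u\le1\}}\min(1,Lu)^\delta\le Cu^{\delta+\beta}.$$
Also $me^{-k/L}\le Cm(L/k)^{a+\delta+\beta}\le Ck^{-a-\delta-\beta}$. Therefore
$$\big|r_1(k)-aL^\delta\Gamma(a+\delta)k^{-a-\delta}\big|\le Ck^{-a-\delta-\beta}.$$
Similarly,
$$0\le r_1(k)-r_1(k+1)\le\int ue^{-ku}\nu_1(du)\le Ck^{-a-\delta-1}.$$
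The same bounds with $\delta=0$ hold for $r_0$. For large $B$ and $N$, both correlation functions thus give models in $\mathcal S$, and their Hurst indices differ by $q\delta/2$.

**Distance.** Let $T(f)$ be the $N\times N$ Toeplitz matrix with symbol $f$. For $0<u\leq1$, the sequence $e^{-|k|u}$ has symbol $P_u(\lambda)\asymp u/(u^2+\lambda^2)$ on $[-\pi,\pi]$. So $r_0$ has symbol $f_0\ge|\lambda|^{a-1}/C$. Put
$$S_u=T(f_0)^{-1/2}\,T(P_u)\,T(f_0)^{-1/2}.$$
This matrix is positive, and $\|S_u\|_{\rm op}\le\sup P_u/f_0\le Cu^{-a}$.

The formula $x^\top T(f_0)^{-1}x=\sup_y(2x^\top y-y^\top T(f_0)y)$ shows that $T(f_0)^{-1}\le T(1/f_0)$. Let $\mathcal D_N(x)=\sum_{k=1}^Ne^{ikx}$. For $u\le1/L$,
$$\operatorname{tr}S_u\le C\iint|\mathcal D_N(\lambda-\lambda')|^2|\lambda|^{1-a}P_u(\lambda')\,d\lambda\,d\lambda'\le C(N^a+Nu^{1-a})\le CNL^{a-1}.$$
Here we used $|\lambda|^{1-a}\le|\lambda-\lambda'|^{1-a}+|\lambda'|^{1-a}$ on the circle. Thus $\|S_u\|_{HS}^2\le CNL^{a-1}u^{-a}$.

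The measure $\nu_1-\nu_0$ is carried by $(0,1/L]$. Since $1-x^\delta\le\delta\log(1/x)$, we have $\int u^{-a/2}\,d|\nu_1-\nu_0|\le C\delta L^{-a/2}$. Consequently
$$\Big\|\int S_u\,d(\nu_1-\nu_0)\Big\|_{HS}\le C\delta(N/L)^{1/2}=C\epsilon .$$

Let $x_i$ be the eigenvalues of this matrix. For small $\epsilon$, the Kullback–Leibler divergence between the two laws of $(X_1,\dots,X_N)$ is
$$\tfrac12\sum_i\big(x_i-\log(1+x_i)\big)\le C\epsilon^2 .$$
By Pinsker's inequality, their total variation distance is at most $1/3$ for a small fixed $\epsilon$. Passing from $X$ to $Y$ with the same $G$ and noise law cannot increase it. ∎

### Proof of Theorem 2(b)

We integrate by parts along directions that move one increment at a time. Malliavin nondegeneracy of Hermite processes in a fixed dimension, proved through anti-concentration, is known [M]. Here we need the sharp dependence on the dimension, and we argue directly.

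**Differentiation in $H$.** Realise all the processes through (6) on one isonormal process $\mathsf W$. Its Hilbert space consists of the functions $h\in L^2(\mathbb R)$ with $h(-\lambda)=\overline{h(\lambda)}$. Let $\nabla$ be the Malliavin derivative and $\nabla^*$ its adjoint. Put $V_k=\sigma_H(Z_{k+1}-Z_k)$ for $0\le k<N$.

Up to a smooth constant, the kernel of $V_k$ depends on $a$ only through $\prod_i|\lambda_i|^{a/2}$. Its derivative is locally dominated by the kernels at two nearby values of $a$. Thus $H\mapsto V_k$ is $C^1$ in $L^2$. The derivative $\dot V_k$ lies in the $q$th chaos, and $\|\dot V_k\|_2\le C$.

**Local directions.** For $\phi\in C_c^\infty(\mathbb R)$, let $h_\phi(\lambda)=(2\pi s_a)^{-1}|\lambda|^{(1-a)/2}\hat\phi(\lambda)$. For $1\le m\le q$ and bounded, compactly supported $\psi$, Fourier inversion in (6) gives
$$\nabla_{h_\phi}\int\psi:\!\xi^m\!:\ =\ m\int\psi\phi:\!\xi^{m-1}\!:.\tag{13}$$

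Fix nonzero smooth functions $\phi_1,\dots,\phi_{10q}\ge0$ with disjoint supports in $(0,1)$. Put $h_{k,i}=h_{\phi_i(\cdot-k)}$. Since $\|h_\phi\|^2\le C(\|\phi\|_2^2+\|\phi'\|_2^2)$ and the supports are disjoint,
$$\Big\|\sum_{k,i}x_{k,i}h_{k,i}\Big\|^2\le C\sum_{k,i}x_{k,i}^2.\tag{14}$$
By (13), $\nabla_{h_{k,i}}V_l=0$ for $l\ne k$. Put $\zeta_{k,i}=\nabla_{h_{k,i}}V_k$ and $R_k=\sum_i\zeta_{k,i}^2$.

**Negative moments.** We claim that $ER_k^{-4}\le C$. For $q=1$, $R_k$ is a constant bounded away from zero.

Let $q\ge2$ and fix $k$. Let $\Sigma$ be the Gram matrix of $(h_{k,i})_i$, and put $y=\Sigma^{-1}(\mathsf W(h_{k,i}))_i$. This Gaussian vector has density at most $(\det\Sigma)^{1/2}\le C$. It is independent of the restriction $\mathsf W^\perp$ of $\mathsf W$ to the orthogonal complement of the $h_{k,i}$.

Given $\mathsf W^\perp$, each $\zeta_{k,i}$ is a polynomial in $y$, and $\nabla_{h_{k,l}}$ acts as $\partial/\partial y_l$. By (13), $\zeta_{k,i}$ depends only on $y_i$. It has degree $q-1$ and leading coefficient $q\sigma_H\int\phi_i^q\ge1/C$.

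Factoring this polynomial shows that $\{y_i:|\zeta_{k,i}|\le t\}$ has length at most $Ct^{1/(q-1)}$. Hence $P(R_k\le t^2)\le Ct^{10}$ for $t\le1$, which proves the claim.

**Integration by parts.** Define
$$u=\sum_{k,i}u_{k,i}h_{k,i},\qquad u_{k,i}=\dot V_k\,\zeta_{k,i}/R_k .$$
Then $\langle\nabla V_k,u\rangle=\dot V_k$ for every $k$. Moreover,
$$|u_{k,i}|\le|\dot V_k|R_k^{-1/2},\qquad\|\nabla u_{k,i}\|\le\|\nabla\dot V_k\|R_k^{-1/2}+3|\dot V_k|R_k^{-1}\sum_l\|\nabla\zeta_{k,l}\|.$$
By hypercontractivity and the claim, the $u_{k,i}$ are bounded in $\mathbb D^{1,2}$. The chain rule is justified by first replacing $R_k$ with $R_k+t$ and letting $t\downarrow0$.

Inequality (14) also holds for Hilbert-valued coefficients, so
$$E(\nabla^*u)^2\le E\|u\|^2+E\|\nabla u\|^2\le CN .$$
For $f\in C_c^\infty(\mathbb R^N)$ we conclude that
$$\Big|\frac d{dH}Ef(V)\Big|=\big|E\langle\nabla(f(V)),u\rangle\big|=\big|E[f(V)\,\nabla^*u]\big|\le C\sqrt N\,\|f\|_\infty .$$
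Integrating in $H$ gives the total variation bound. The two-point method then gives the minimax lower bound. ∎

## 8. Complements

**Integrated data.** The model of [CRT] allows observations whose $K_0$th difference is $Y$, with $K_0$ unknown. Estimate $K_0$ by the least $k$ for which the $k$th difference has empirical mean square at most $\log N$.

For $k=K_0$ this mean square is $O_P(1)$. If $S$ is the $(K_0-1)$th difference, then in the original units $nQ_0\le\sum_kU_k^2\le4\sum_tS_t^2$. By Theorem 3 with $L=\lfloor\sqrt N\rfloor$, the mean square of $S$ exceeds $L^{2H-1}/C$ with probability tending to one. Differencing multiplies a sum of squares by at most $4$, so the same holds for smaller $k$. Thus $K_0$ is recovered with probability tending to one, and Theorem 1 applies to the memory parameter $K_0+H-1/2$.

**Known scale at high frequency.** Suppose the standard Hermite process is observed at the times $k/N$, $k\leq N$, as in [TV, CTV, AT]. The optimal rate is then $1/(\sqrt N\log N)$.

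For the upper bound, apply the coefficients of $\Pi_{\hat q,\hat b}(z)/(z-2^{-\hat b})$ to $(Q_j)$. By Theorems 2(a) and 3, the result is
$$N^{-2H}H(2H-1)w(b)\big(1+O_P(N^{-1/2})\big).$$
Divide by $\hat H(2\hat H-1)w(\hat b)$, take the logarithm, and divide by $-2\log N$. For the lower bound, repeat the proof of Theorem 2(b) for $N^{-H}V_k$. This replaces $\dot V_k$ by $\dot V_k-V_k\log N$ in $u$.

**Limitations.** We prove optimality of rates, not of the constant $v_q$, which may be large. The best choice of $L$ depends on $\beta$, as it does for Gaussian data. Our uniformity is over classes in which $|g_q|$ is bounded below; the rank, and hence $H$, is discontinuous in $G$ [BT].
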